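\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Definition}{Definition}

\def\reg{\operatorname{reg}}
\def\hdeg{\operatorname{hdeg}}
\def\indeg{\operatorname{indeg}}
\def\Ext{\operatorname{Ext}}
\def\mm{{\mathfrak m}}
\def\ol{\overline}
\def\eps{\varepsilon}

\begin{document}

\title{Hyperplane sections, Ext modules and a bound for the homological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chardin, Ha and Hoa that bounds the homological degree of a graded module by a polynomial in its Castelnuovo-Mumford regularity. It rests on one elementary lemma, applied to the direct sum of all the modules $\Ext^i_R(M,R)$. It needs no Betti numbers and no regularity bound in terms of a presentation, and it yields a smaller exponent in dimension at least three.
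\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated graded module of dimension $d>0$ over $R=k[X_1,\dots,X_n]$, where $k$ is a field. Let $\mu(M)$ be its minimal number of generators and $P_M$ its Hilbert polynomial. Put $\mm=(X_1,\dots,X_n)$ and $\ol M=M/H^0_\mm(M)$.

Vasconcelos \cite[page 261]{Va} asked whether the homological degree admits a bound that is polynomial in the regularity. Chardin, Ha and Hoa \cite[Theorems 5.1 and 5.4]{CHH} showed that it does: with $\eps=2^{(d-1)^2}$,
$$
\hdeg(M)\leq\left[\mu(M)\binom{\reg(M)-\indeg(M)+n}{n}\right]^{\eps}
$$
and, more precisely,
$$
\hdeg(M)\leq \dim_kH^0_\mm(M)+P_M(\reg(\ol M))^{\eps}.
$$
Our aim is a short proof of both inequalities. We obtain them with $\eps$ replaced by
$$
\eps_d:=d!\,2^{(d-1)(d-2)/2}.
$$
Since $\eps_1=1$ and $\eps_d/\eps_{d-1}=d\,2^{d-2}\leq 2^{2d-3}$, one has $\eps_d\leq 2^{(d-1)^2}$, with strict inequality for $d\geq 3$.

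The homological degree is defined recursively through the modules $\Ext^i_R(M,R)$, and the difficulty lies in bounding their regularity. In \cite{CHH} one passes to a Noether normalization, computes the Betti numbers of a truncation of $M$, and dualizes its resolution. The cokernels in the dual complex are then handled by the theorem of Chardin, Fall and Nagel \cite[Theorem 3.5]{CFN}, which depends in turn on Buchsbaum-Rim complexes. The module $\Ext^{n-1}_R(M,R)$ and the case $d=2$ require estimates of their own.

All these steps can be dropped. Let $D(M)$ be the direct sum of the modules $\Ext^i_R(M,R)$, suitably shifted. A linear non zero-divisor $l$ on $M$ gives an exact sequence
$$
0\to D(M)/lD(M)\to D(M/lM)\to 0:_{D(M)}l\to 0 .
$$
The injection bounds the length of $0:_{D(M)}l$, and the surjection bounds the degrees of its generators. As a result, the number $1+\reg(D(M))+\dim_kH^0_\mm(D(M))$ is at most the square of the same number for $M/lM$, provided $M$ is shifted to have regularity $0$.

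The ingredients have the following origins. For a single Ext module, the exact sequence is due to Schenzel \cite{Sc}. It was used to bound regularity by Hoa and Hyry \cite{HHy} and by Brodmann, Jahangiri and Linh \cite[Proposition 2.5 and Theorem 3.6]{BJL}. The latter already read off from it the generating degree of the annihilator of $l$, within a double induction on the dimension and the cohomological index. The counting in Lemma \ref{lift} is in the tradition of Mumford \cite{Mu}, and the squaring recursion is modeled on that of Caviglia and Sbarra \cite{CS}, as extended in \cite[Lemma 3.2]{CFN}. From \cite{CHH} we keep the truncation, the summation of Hilbert functions along hyperplane sections, and the final induction on the dimension. What we add is that for the sum $D(M)$ the squaring recursion closes on itself and has a trivial initial case, so that no presentation of an Ext module is ever needed.

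Section \ref{A} contains the lemma, Section \ref{B} applies it to $D(M)$, and Section \ref{C} deduces the bounds on the homological degree.

\section{A general estimate for hyperplane sections}\label{A}

Apart from local cohomology modules, all modules are finitely generated and graded, and all maps have degree zero. The invariants we consider are unchanged by field extension, so we assume that $k$ is infinite. For a module $E$, write $E_{<t}:=\bigoplus_{j<t}E_j$ and
$$
h^0(E):=\dim_kH^0_\mm(E),\qquad \indeg(E):=\inf\{j\mid E_j\neq0\},
$$
$$
\reg(E):=\sup\{i+j\mid H^i_\mm(E)_j\neq 0\}.
$$
A linear form $l$ is \emph{filter regular} on $E$ if $0:_El$ has finite length, or equivalently if $l$ is a non zero-divisor on $\ol E=E/H^0_\mm(E)$. A general linear form has this property. We use three textbook facts, for which see \cite[Section 20.5]{E}, in particular Corollary 20.19 and Proposition 20.20.
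\begin{itemize}
\item[(R1)] $E$ is generated in degrees at most $\reg(E)$.
\item[(R2)] If $E'\subseteq E$, then $\reg(E')\leq\max\{\reg(E),\reg(E/E')+1\}$.
\item[(R3)] If $l$ is filter regular on $E$, then $\reg(E)=\max\{\reg(0:_El),\reg(E/lE)\}$.
\end{itemize}

Let $\indeg(E)\geq 0$ and let $l$ be any linear form. From $\dim_kE_j\leq\dim_kE_{j-1}+\dim_k(E/lE)_j$ we get $\dim_kE_j\leq\dim_k(E/lE)_{<t}$ for $0\leq j<t$. Therefore
\begin{equation}\label{count}
\dim_kE_{<t}\leq t\,\dim_k(E/lE)_{<t}\qquad\text{for all } t\geq0.
\end{equation}

For $E\neq 0$, set $c(E):=1+\reg(E)+h^0(E)$.

\begin{Lemma}\label{lift}
Let $E$ and $F$ be non-zero modules of non-negative initial degree, and let $l$ be filter regular on $E$. If there is an exact sequence
$$
0\to E/lE\to F\to 0:_El\to 0,
$$
then $\reg(E)<c(F)$ and $c(E)\leq c(F)^2$.
\end{Lemma}

\begin{proof}
Put $m=\reg(F)$, $\lambda=h^0(F)$ and $t=m+\lambda=c(F)-1$. By (R1), $m\geq0$. Let $A=H^0_\mm(E)$ and $Z=0:_El=0:_Al$.

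Since $l$ is a non zero-divisor on $E/A$, the module $A/lA$ embeds in $E/lE$, hence in $H^0_\mm(F)$. As $A$ has finite length,
$$
\dim_kZ=\dim_kA/lA\leq\lambda .
$$
So one of the $\lambda+1$ spaces $Z_m,\dots,Z_{m+\lambda}$ is zero. Being a quotient of $F$, the module $Z$ is generated in degrees at most $m$. Thus $Z_j=0$ for all $j\geq t$. Now (R2) gives $\reg(E/lE)\leq t$, and (R3) gives $\reg(E)\leq t$.

If $A\neq0$, its last non-zero component lies in $Z$. Hence $A=A_{<t}$, and (\ref{count}) gives $h^0(E)\leq t\lambda\leq t^2$. Therefore $c(E)\leq 1+t+t^2\leq c(F)^2$.
\end{proof}

\section{Regularity and Hilbert function of the Ext modules}\label{B}

For a non-zero module $M$, set
$$
D^i(M):=\Ext^{n-i}_R(M,R)(i-n),\qquad D(M):=\bigoplus_iD^i(M).
$$
By graded local duality \cite[Theorem 3.6.19]{BH}, $D^i(M)_j$ is the $k$-dual of $H^i_\mm(M)_{-i-j}$. Hence $D^i(M)=0$ unless $0\leq i\leq\dim M$, and $\indeg(D(M))=-\reg(M)$. Also $\dim D^i(M)\leq i$, because $\Ext^{n-i}_R(M,R)$ vanishes at the primes of height less than $n-i$.

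Let $l$ be a linear non zero-divisor on $M$ and $N=M/lM$. The long exact Ext sequence of $0\to M(-1)\to M\to N\to0$ contains, after a shift,
$$
D^i(M)(-1)\xrightarrow{\ l\ }D^i(M)\to D^{i-1}(N)\to D^{i-1}(M)\xrightarrow{\ l\ }D^{i-1}(M)(1).
$$
This gives, for every $i$, an exact sequence
\begin{equation}\label{single}
0\to D^i(M)/lD^i(M)\to D^{i-1}(N)\to 0:_{D^{i-1}(M)}l\to0,
\end{equation}
and the direct sum of these sequences is
\begin{equation}\label{total}
0\to D(M)/lD(M)\to D(N)\to 0:_{D(M)}l\to0 .
\end{equation}

We call $M$ \emph{linear} if $\indeg(M)=\reg(M)=0$. By (R1), this holds as soon as $M\neq0$, $\indeg(M)\geq0$ and $\reg(M)\leq0$.

\begin{Proposition}\label{ext}
Let $M$ be a linear module of dimension $d\geq1$, and let $H=\dim_kM_0$. Then
\begin{itemize}
\item[(i)] $c(D(M))\leq H^{2^{d-1}}$,
\item[(ii)] $\reg(D(M))<H^{2^{d-2}}$ if $d\geq2$,
\item[(iii)] $\deg(M)+\sum_{i=0}^{d-1}\dim_kD^i(M)_{<t}\leq Ht^{d-1}$ for all $t\geq1$.
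\end{itemize}
\end{Proposition}

\begin{proof}
We use induction on $d$. The module $H^0_\mm(M)$ is concentrated in degree $0$; let $a$ be its length. Then $\ol M$ is linear, $\dim_k\ol M_0=H-a$, and $D(M)=k^a\oplus D(\ol M)$ with $k^a=D^0(M)$ in degree $0$. Passing from $M$ to $\ol M$ preserves $\reg(D(M))$. It lowers the left sides of (i) and (iii) by $a$, and their right sides by at least $a$. So we may assume that $H^0_\mm(M)=0$, that is, $D^0(M)=0$.

Choose $l$ filter regular on $M$ and on $D(M)$, and put $N=M/lM$. By (R3), $N$ is linear. Moreover $\dim N=d-1$, $\dim_kN_0=H$ and $\deg(N)=\deg(M)$.

If $d=1$, then $N=k^H$. Hence $\deg(M)=H$, which is (iii). By (\ref{single}) for $i=2$ and $i=1$, the form $l$ is a non zero-divisor on $D(M)=D^1(M)$, with quotient $k^H$. Thus $c(D(M))=1$, and (i) holds.

Let $d\geq2$. By induction $c(D(N))\leq H^{2^{d-2}}$. Both $D(M)$ and $D(N)$ have initial degree $0$, so Lemma \ref{lift} applies to (\ref{total}) and gives (i) and (ii). By (\ref{count}) and (\ref{single}), $\dim_kD^i(M)_{<t}\leq t\dim_kD^{i-1}(N)_{<t}$ for all $i$. Hence the left side of (iii) for $M$ is at most $t$ times that for $N$, and (iii) follows.
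\end{proof}

\section{Bounding the homological degree}\label{C}

In our notation, Vasconcelos' definition reads as follows.

\begin{Definition}[{\cite[Definition 9.4.1]{Va}}]
If $M$ has finite length, then $\hdeg(M):=\dim_kM$. If $d=\dim M\geq1$, then
$$
\hdeg(M):=\deg(M)+\sum_{i=0}^{d-1}\binom{d-1}{i}\hdeg(D^i(M)).
$$
\end{Definition}

This number does not change when $M$ is shifted. The definition also shows:
\begin{itemize}
\item[(a)] $\hdeg(M)=h^0(M)+\hdeg(\ol M)$.
\item[(b)] If $\dim M\leq1$, then $P_M$ is a constant and $\hdeg(M)=h^0(M)+P_M$. In this case $\hdeg(M')\leq\hdeg(M)$ for every submodule $M'$ of $M$.
\end{itemize}

Recall that $\eps_1=1$ and $\eps_d=d\,2^{d-2}\eps_{d-1}\leq2^{(d-1)^2}$ for $d\geq 2$.

\begin{Theorem}\label{main}
Every finitely generated graded $R$-module $M$ of dimension $d\geq1$ satisfies
$$
\hdeg(M)\leq\left[\mu(M)\binom{\reg(M)-\indeg(M)+n}{n}\right]^{\eps_d}.
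$$
\end{Theorem}

We first reduce to linear modules.

\begin{Lemma}\label{trunc}
Let $M\neq0$ have positive depth, and let $r=\reg(M)$. Then $L=M_{\geq r}(r)$ is linear, of positive depth and of the same dimension as $M$. Moreover $\dim_kL_0=\dim_kM_r=P_M(r)$ and $\hdeg(M)\leq\hdeg(L)$.
\end{Lemma}

\begin{proof}
Put $M'=M_{\geq r}$. The quotient $Q=M/M'$ has finite length and $\reg(Q)<r$. So $M'$ has the same dimension and degree as $M$, and $L$ is linear by (R2). Since $H^i_\mm(M)_r=0$ for all $i$, the Grothendieck-Serre formula \cite[Theorem 4.4.3]{BH} gives
$$
\dim_kM_r-P_M(r)=\sum_i(-1)^i\dim_kH^i_\mm(M)_r=0.
$$
Both $M$ and its submodule $M'$ have positive depth, so $D^0(M)=D^0(M')=0$. Since $\Ext^j_R(Q,R)=0$ for $j\neq n$, the map $D^i(M)\to D^i(M')$ is bijective for $i\geq2$ and injective for $i=1$. As $\dim D^1(M')\leq1$, the last claim follows from (b).
\end{proof}

Next comes the sharper bound, in terms of the Hilbert polynomial.

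\begin{Theorem}\label{hilb}
Let $M$ be a finitely generated graded $R$-module of dimension $d\geq1$, and let $\bar r=\reg(\ol M)$. Then
$$
\hdeg(M)\leq h^0(M)+P_M(\bar r)^{\eps_d}.
$$
\end{Theorem}

\begin{proof}
Once the theorem is known in dimensions $1,\dots,d$, it implies that
\begin{equation}\label{weak}
\hdeg(E)\leq(\dim_kE_{<t})^{\eps_d}\qquad\text{whenever }\dim E\leq d\text{ and }\reg(E)<t.
\end{equation}
Indeed, this is clear if $E$ has finite length. Otherwise $P_E(s)=\dim_k\ol E_s$ for $s=\reg(\ol E)$, by Lemma \ref{trunc}. So $h^0(E)+P_E(s)\leq\dim_kE_{<t}$, and (\ref{weak}) follows.

We now argue by induction on $d$. By (a) and Lemma \ref{trunc}, it suffices to prove that $\hdeg(M)\leq H^{\eps_d}$ when $M$ is linear of positive depth and $H=\dim_kM_0$. If $d=1$, then $\hdeg(M)=\deg(M)=H$.

Let $d\geq2$. Put $t=H^{2^{d-2}}$, $e=\eps_{d-1}$ and $s_i=\dim_kD^i(M)_{<t}$. For $i<d$, the module $D^i(M)$ has dimension less than $d$, and regularity less than $t$ by Proposition \ref{ext}(ii). So (\ref{weak}) for $d-1$ and Proposition \ref{ext}(iii) give
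$$
\hdeg(D^i(M))\leq s_i^{\,e}\quad(i<d),\qquad \deg(M)+\sum_{i<d}s_i\leq Ht^{d-1}.
$$
If $H=1$, then $t=1$, so $\deg(M)=1$, these $s_i$ vanish, and $\hdeg(M)=1$. If $H\geq2$, then $\binom{d-1}{i}\leq2^{d-2}\leq H^{d-2}$. Since $H^{d-1}\leq t$, we obtain
$$
\hdeg(M)\leq H^{d-2}\Big(\deg(M)+\sum_{i<d}s_i\Big)^{e}\leq\big(H^{d-1}t^{d-1}\big)^{e}\leq t^{de}=H^{\eps_d}.
$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t=\reg(M)+1$ and $\delta=\reg(M)-\indeg(M)$. The space $M_{<t}$ is spanned by products of minimal generators of $M$ with monomials of degree at most $\delta$. Hence $\dim_kM_{<t}\leq\mu(M)\binom{\delta+n}{n}$, and (\ref{weak}) concludes the proof.
\end{proof}

For cyclic modules, Theorem \ref{main} takes the following form.

\begin{Corollary}
If $I$ is a homogeneous ideal and $d=\dim R/I\geq1$, then
$$
\hdeg(R/I)\leq\binom{\reg(R/I)+n}{n}^{\eps_d}.
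$$
\end{Corollary}

\begin{Remark}
Let $d\geq2$, $i\geq2$ and $L=\ol M_{\geq\bar r}(\bar r)$. The proof of Lemma \ref{trunc} shows that $D^i(L)\cong D^i(M)(-\bar r)$. Hence Proposition \ref{ext}(ii) gives
$$
\reg(\Ext^{n-i}_R(M,R))+(n-i)\leq P_M(\bar r)^{2^{d-2}}-\bar r-1 .
$$
This recovers \cite[Theorem 3.5(2)(c)]{CHH}, without the binomial coefficient that multiplies $P_M(\bar r)$ there.
\end{Remark}

\end{document}
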